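\documentclass[a4paper,12pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\IntD}{\mathrm{Int}_{\leq D}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\dgm}{\mathrm{dgm}}
\newcommand{\fdgm}{\mathrm{fdgm}}
\newcommand{\mult}{\mathrm{mult}}
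\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\dI}{d_{\mathrm I}}
\DeclareMathOperator{\coker}{coker}

\title{Stable Generalized Persistence Diagrams:\\ Fourier Inversion, Stability of Barcodes, and Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized persistence diagram extends the barcode of interval-decomposable modules to all multi-parameter persistence modules. It is badly unstable: changing one vector space of a module by one dimension can change exponentially many of its entries. We ask: \textbf{(1)} Does the barcode have a stable and efficiently computable extension? \textbf{(2)} Is the barcode itself stable? \textbf{(3)} What is the best trade-off between stability and discriminating power?

We answer these questions for the algebraic $1$-Wasserstein distance. The deciding quantity is the \emph{radius} of a bar, the number of zigzag steps needed to reach all of its points from one of them. Replacing M\"obius inversion by Fourier inversion, we construct an additive signed diagram for all modules over a finite poset $P$. On interval-decomposable modules it gives the multiplicity of every bar of radius at most $D$. It is stable in the Euclidean norm with constant $|P|^{O(D)}$, and for fixed $D$ it can be approximated entrywise in randomized polynomial time. We also prove that barcodes are stable in total variation, with polynomial constants, for such bars and, over finite fields, for a large class of non-interval summands.

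These results are optimal up to constants in the exponents. On the grid $[n]^d$ with $d\geq2$, the best stability constant of \emph{any} additive Hilbert-valued invariant that separates barcodes is $n^{\Theta(D)}$ for bars of radius at most $D\leq\sqrt n$, and $2^{\Theta(n^{d-1})}$ for arbitrary bars. The lower bounds hold already for separating barcodes with two bars.
\end{abstract}

\section{Introduction}

The persistence diagram of a one-parameter persistence module is additive under direct sums, lists the summands of the module, and is stable. Its stability in the $1$-Wasserstein distance \cite{BSS,ST} underlies the linear vectorizations and kernels used in applications, such as \cite{CCO}.

With several parameters no complete discrete invariant exists \cite{CZ}. One can still ask for a diagram that is defined for all modules and lists the summands whenever these are interval modules. The standard construction is the \emph{generalized persistence diagram} (GPD), the M\"obius inversion of the \emph{generalized rank invariant} (GRI) \cite{AENY,KM,Patel}. Clause, Kim and M\'emoli \cite{CKM} study when this inversion exists and what is lost when the domain of the GRI is restricted. They ask how efficiency trades off against discriminating power, and what can serve as a persistence diagram in several parameters.

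The GPD has two defects. Its support can be of super-polynomial size \cite{KKL}. Also, although the GRI is stable in the erosion distance \cite{CKM}, M\"obius inversion amplifies perturbations exponentially, even when all bars are upsets (Example~\ref{ex:gpd}). This raises three questions.

\begin{itemize}
\item[] \textbf{Question 1.} Is there a stable and efficiently computable diagram, defined for all modules, that agrees with the barcode on interval-decomposable modules?
\item[] \textbf{Question 2.} How many summands of a module can a small perturbation change?
\item[] \textbf{Question 3.} Among all additive invariants, what is the best trade-off between stability and discriminating power?
\end{itemize}

We measure perturbations by the path distance $d_1$ of Bubenik, Scott and Stanley \cite{BSS}, an algebraic version of the $1$-Wasserstein distance. On a finite poset $P$, the issue is whether stability constants are polynomial or exponential in $|P|$. Over $\R^d$, this becomes the difference between a H\"older and a logarithmic inverse stability theorem. None of our stability constants depends on the dimensions of the modules or on the number of their summands.

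\subsection*{Contributions.}

The answers depend on the \emph{radius} of the bars (Definition~\ref{def:radius}). An interval with a greatest or a least element has radius at most $1$, however many corners it has. So the grid $[n]^2$ already has exponentially many intervals of radius $1$.

\begin{enumerate}[label=\textbf{(\Roman*)},wide,labelindent=0pt]
\item For \textbf{Question 1}, we construct the \emph{Fourier persistence diagram}. It is additive and recovers the bars of radius at most $D$ of any interval-decomposable module. It is stable in the Euclidean norm with constant $|P|^{O(D)}$, and its large entries can be found in polynomial time for fixed $D$: see \textbf{Theorem~\ref{thm:main}}. A variant also satisfies the fundamental lemma of persistent homology: see \textbf{Corollary~\ref{cor:fundamental}}.

\item For \textbf{Question 2}, we show that \emph{every} bounded function on bars of radius at most $D$ extends to a stable additive invariant of all modules. Hence the barcodes of interval-decomposable modules $M$ and $N$ differ in at most $|P|^{O(D)}d_1(M,N)$ such bars: see \textbf{Theorem~\ref{thm:tv}}. Over finite fields we extend this to non-interval summands: see \textbf{Theorem~\ref{thm:local}}.

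\item For \textbf{Question 3}, we show that a perturbation of cost $2$ can recombine exponentially many long thin bars. This gives lower bounds for all additive invariants that match our upper bounds up to constants in the exponents: see \textbf{Theorem~\ref{thm:lower}} and \textbf{Corollary~\ref{cor:sharp}}. They also apply to signed diagrams in an arbitrary metric space: see \textbf{Remark~\ref{rem:ground}}.

\item We deduce statements for $\R^d$-modules that involve no grid. A stable additive invariant can have a H\"older inverse on barcodes whose bars have bounded zigzag complexity. For arbitrary bars, the best separation of modules at interleaving distance at least $\epsilon$ is $\exp(-\Theta(\epsilon^{1-d}))$: see \textbf{Theorem~\ref{thm:cont}}.
\end{enumerate}

\subsubsection*{Related work.}

\begin{itemize}
\item Signed diagrams built from rectangles, hooks or free modules, and their stability, are studied in \cite{BOO,BOOS,LSCBO,OS}. These diagrams do not determine a barcode consisting of upsets.

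\item In one parameter, $d_1$ equals a matching distance between barcodes. This fails in two parameters \cite{BSS}. Theorems~\ref{thm:tv} and~\ref{thm:lower} measure the failure. Other $\ell^p$-type distances appear in \cite{BL}.

\item For the interleaving distance, decompositions are unstable in general \cite{BS}. Positive results restrict the bars, weaken the matching, or lose a factor depending on the pointwise dimension \cite{ANSZ,Bj1,Bj2,Nehme}. Our results concern a different distance.

\item Several ideas come from elsewhere. Lemma~\ref{lem:razborov} adapts Razborov's bound on submodular complexity measures \cite{Razborov}; see also \cite{Potechin,RZ}. The proof of Proposition~\ref{prop:extension} uses Berkowitz's pseudo-complements \cite{Berkowitz}. The ordering of staircases in Section~\ref{sec:lower} is the classical ordering of strings \cite{BR,GP}. Our sorting of subspaces is close in spirit to the Harder--Narasimhan filtrations of \cite{FJNT}.
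\end{itemize}

\subsubsection*{Organization.} Section~\ref{sec:prelim} contains definitions and basic lemmas. Sections~\ref{sec:fourier}--\ref{sec:cont} establish Contributions (I)--(IV), in order. Section~\ref{sec:discussion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

In Section~\ref{sec:modules} we recall persistence modules and the path distance. In Section~\ref{sec:arr} we show how invariants of subspace arrangements yield stable invariants of modules. We fix a field $k$ and write $[n]=\{1,\dots,n\}$. Except in Section~\ref{sec:cont}, $P$ is a finite poset.

\subsection{Persistence modules and the path distance}\label{sec:modules}

A \textbf{$P$-module} is a functor $M$ from $P$ to finite-dimensional $k$-vector spaces. We write $\mult_M(X)$ for the multiplicity of an indecomposable $X$ as a summand of $M$. An \textbf{interval} is a nonempty, convex, connected subset $I\subset P$, and $\Int(P)$ is the set of intervals. The interval module $k_I$ equals $k$ on $I$, with identity maps, and vanishes elsewhere. For $\mathcal I\subset\Int(P)$, a module is \textbf{$\mathcal I$-decomposable} if it is a direct sum of modules $k_I$ with $I\in\mathcal I$. These intervals are its \textbf{bars}.

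The GRI sends $I\in\Int(P)$ to the rank $\rk_M(I)$ of the map $\varprojlim M|_I\to\varinjlim M|_I$. The GPD is the unique function $\dgm_M$ on $\Int(P)$ with $\rk_M(I)=\sum_{J\supset I}\dgm_M(J)$. If $M$ is interval-decomposable, then $\dgm_M(I)=\mult_M(k_I)$ \cite{CKM,KM}.

\begin{definition}\label{def:radius}
A \textbf{path with $\ell$ steps} is a sequence $p_0,\dots,p_\ell$ in $P$ whose consecutive terms are comparable, possibly equal. An interval $I$ has \textbf{radius at most $D$} if some $c\in I$, called a \textbf{center}, is joined to every point of $I$ by a path in $I$ with $D$ steps. The set of these intervals is $\IntD(P)$. We always take $D\geq1$.
\end{definition}

\begin{definition}[\cite{BSS}]\label{def:d1}
The \textbf{cost} of a morphism $\alpha$ of $P$-modules is
\[\|\alpha\|:=\sum_{p\in P}(\dim\ker\alpha_p+\dim\coker\alpha_p).\]
The \textbf{path distance} $d_1(M,N)$ is the infimum of the total costs of finite zigzags of morphisms joining $M$ to $N$.
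\end{definition}

An isomorphism invariant $\Phi$ with values in a normed space is \textbf{additive} if $\Phi(M\oplus N)=\Phi(M)+\Phi(N)$. It is \textbf{$L$-stable} if $\|\Phi(M)-\Phi(N)\|\leq L\,d_1(M,N)$ for all $M,N$. To check this, it suffices to prove the bound $L\|\alpha\|$ for each morphism $\alpha:M\to N$.

\begin{remark}\label{rem:filtration}
Let $(K_p)_{p\in P}$ and $(K'_p)_{p\in P}$ be filtrations by subcomplexes of a finite simplicial complex. Comparing both with $(K_p\cap K_p')$ and using long exact sequences gives
\[d_1(H_i(K),H_i(K'))\leq\sum_{p}|K_p\triangle K'_p|.\]
So stable invariants are Lipschitz functions of the input filtration.
\end{remark}

\begin{example}[The GPD is exponentially unstable]\label{ex:gpd}
In $[n]^2$, $n\geq2$, let $p_i=(i,n+1-i)$. For $a\subset\{2,\dots,n\}$ with $|a|=\lfloor n/2\rfloor$, consider the upset
\[I_a:=\{(x,y):x+y>n+1\}\cup\{p_1\}\cup\{p_i:i\in a\}.\]
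Let $M=\bigoplus_a k_{I_a}$. Obtain $N\subset M$ by replacing $M_{p_1}$ with the hyperplane of vectors whose coordinates sum to zero. Then $d_1(M,N)\leq1$. Inside $M_{(n,n)}$, the intersection $\bigcap_{i\in a}M_{p_i}$ is a coordinate line, which meets $N_{p_1}$ trivially. So $\rk_N$ vanishes on every interval containing $I_a$. Thus $\dgm_N(I_a)=0$ and $\dgm_M(I_a)=1$ for all $\binom{n-1}{\lfloor n/2\rfloor}$ sets $a$.
\end{example}

\subsection{Subspace arrangements}\label{sec:arr}

An \textbf{$m$-arrangement} $\U=(V;U_1,\dots,U_m)$ is a finite-dimensional vector space with $m$ subspaces. For $a\subset[m]$, let $\mathbf E_a$ be the arrangement with $V=k$, with $U_i=k$ for $i\in a$, and with $U_i=0$ otherwise. We call $a$ its \textbf{type}. We compare subspaces of $V$ using the metric
\[\delta(U,U'):=\dim(U+U')-\dim(U\cap U').\]

\begin{definition}
An \textbf{$L$-functional} is a real-valued additive invariant $\varphi$ of $m$-arrangements such that $|\varphi(\mathbf E_a)|\leq1$ for all $a$, and
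$|\varphi(\U)-\varphi(\U')|\leq L\sum_i\delta(U_i,U_i')$
whenever $\U$ and $\U'$ have the same ambient space.
\end{definition}

\begin{lemma}\label{lem:ambient}
Let $\varphi$ be an $L$-functional, and let $f:V\to V'$ be linear with $f(U_i)\subset U_i'$ for all $i$. Then
\[|\varphi(\U)-\varphi(\U')|\leq\dim\ker f+\dim\coker f+L\sum_i\big(\dim\ker f+\dim U_i'/f(U_i)\big).\]
\end{lemma}

\begin{proof}
Let $\mathbf W=(f(V);(f(U_i))_i)$. Then
\[(V;(U_i+\ker f)_i)\cong\mathbf W\oplus\mathbf E_{[m]}^{\dim\ker f},\qquad (V';(f(U_i))_i)\cong\mathbf W\oplus\mathbf E_\emptyset^{\dim\coker f}.\]
Compare the first arrangement with $\U$ and the second with $\U'$.
\end{proof}

A \textbf{system of size $\sigma$} is a natural map $\Theta_M:\bigoplus_jM_{p_j}\to\bigoplus_lM_{q_l}$, with at most $\sigma$ summands on each side, whose blocks are zero or fixed scalar multiples of structure maps. Let $\Sol(M):=\ker\Theta_M$. The projection of $\Sol(M)$ to a summand $M_c$ is called a \textbf{definable subspace of size $\sigma$} at $c$. Both constructions are additive functors of $M$.

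\begin{lemma}\label{lem:system}
For a system of size $\sigma$ and a morphism $\alpha:M\to N$, the kernel and the cokernel of $\Sol(M)\to\Sol(N)$ each have dimension at most $\sigma\|\alpha\|$.
\end{lemma}

\begin{proof}
The kernel lies in $\bigoplus_j\ker\alpha_{p_j}$. For the cokernel, let $X\subset\bigoplus_jM_{p_j}$ be the preimage of $\Sol(N)$. Then $\alpha(X)$ has codimension at most $\sum_j\dim\coker\alpha_{p_j}$ in $\Sol(N)$. Since $\Theta_M$ maps $X$ into $\bigoplus_l\ker\alpha_{q_l}$, the space $\Sol(M)$ has codimension at most $\sum_l\dim\ker\alpha_{q_l}$ in $X$. The two bounds add up to at most $\sigma\|\alpha\|$.
\end{proof}

Applying Lemma~\ref{lem:ambient} to $f=\alpha_c$, we obtain:

\begin{corollary}\label{cor:transfer}
Let $U_1,\dots,U_m$ be definable subspaces of size $\sigma$ at $c$, and let $\varphi$ be an $L$-functional. Then $M\mapsto\varphi(M_c;U_1(M),\dots,U_m(M))$ is additive and $(1+Lm(\sigma+1))$-stable.
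\end{corollary}

\begin{example}[The GRI as a vector]\label{ex:gri}
For $c\in I$, let $U_1$ be the image of $\varprojlim M|_I\to M_c$ and let $U_2$ be the kernel of $M_c\to\varinjlim M|_I$. By the usual descriptions of limits and colimits, both are definable of size $O(|P|^2)$. Since $\rk_M(I)=\dim(U_1+U_2)-\dim U_2$, this number is $O(|P|^2)$-stable.

Now let $P=[n]^d$ with $d\geq2$ fixed. A downset is determined by $n^{d-2}$ planar downsets, and there are at most $4^n$ of those. Every interval is a difference of two downsets, so $|\Int(P)|\leq16^{n^{d-1}}$. Hence the GRI is $2^{O(n^{d-1})}$-stable in the Euclidean norm.
\end{example}

\section{The Fourier persistence diagram}\label{sec:fourier}

In this section we answer Question 1.

\begin{theorem}[A stable generalized persistence diagram]\label{thm:main}
To every $P$-module $M$ one can assign a function $\fdgm_M:\IntD(P)\to\Q$ with the following properties.
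\begin{enumerate}[label=(\roman*)]
\item $M\mapsto\fdgm_M$ is an additive invariant.
\item If $M$ is interval-decomposable, then $\fdgm_M(I)=\mult_M(k_I)$ for all $I\in\IntD(P)$.
\item For all $P$-modules $M$ and $N$,
\[\|\fdgm_M-\fdgm_N\|_2\leq5(D+3)|P|^{D+2}\,d_1(M,N).\]
\item Given the matrices of $M$ and $\eta\in(0,1)$, a randomized algorithm lists the nonzero values of a function that, with probability at least $1-\eta$, is within $\eta$ of $\fdgm_M$ at every interval. The number of bit and field operations is polynomial in $|P|^{D}$, $\sum_p\dim M_p$ and $1/\eta$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:types} we encode each bar as a vertex of a Boolean cube. In Section~\ref{sec:sorting} we extend each character of the cube to a stable invariant of all modules. In Section~\ref{sec:inversion} we apply Fourier inversion. By Parseval's identity, this step does not amplify errors.

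\subsection{Encoding bars by zigzag paths}\label{sec:types}

Fix $c\in P$, and let $\Gamma:c=p_0,\dots,p_{D+1}$ be a path. A \textbf{section of $M$ along $\Gamma$} is a tuple of vectors $x_j\in M_{p_j}$ such that, at each step, the structure map sends the vector at the smaller point to the vector at the larger one. Let $F_\Gamma(M)\subset M_c$ be the set of first coordinates $x_0$ of sections. Let $G_\Gamma(M)\subset F_\Gamma(M)$ be the set of first coordinates of sections with $x_{D+1}=0$. Both are definable of size $D+2$.

List these subspaces in a fixed order, over all paths from $c$ with $D+1$ steps. This gives an $m_c$-arrangement $\U_c(M)$ in $M_c$, where
\[m_c\leq2|P|^{D+1}.\]
If $J$ is an interval and $c\notin J$, then $\U_c(k_J)=0$. If $c\in J$, then $\U_c(k_J)$ is one-dimensional, and we denote its type by $a_c(J)$.

\begin{lemma}\label{lem:type}
Let $c$ be a center of $I\in\IntD(P)$, and let $J\ni c$ be any interval. If $a_c(J)=a_c(I)$, then $J=I$.
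\end{lemma}

\begin{proof}
If $\Gamma\subset J$, then $F_\Gamma(k_J)=k$ and $G_\Gamma(k_J)=0$. Otherwise, consider the first step of $\Gamma$ that leaves $J$. If it goes up, both spaces equal $k$. If it goes down, both are zero. So $a_c(J)$ determines which of the paths lie in $J$, and $I$ and $J$ contain the same ones.

Since $I$ is a union of such paths, $I\subset J$. If $I\neq J$, some point of $J\setminus I$ is comparable with a point of $I$. This gives a path from $c$ with $D+1$ steps that lies in $J$ but not in $I$, a contradiction.
\end{proof}

\subsection{Sorting subspaces}\label{sec:sorting}

\begin{lemma}\label{lem:comparator}
For subspaces $U,U',W,W'$ of $V$,
\[\delta(U+W,U'+W')+\delta(U\cap W,U'\cap W')\leq\delta(U,U')+\delta(W,W').\]
\end{lemma}

\begin{proof}
By the triangle inequality and symmetry we may assume $W=W'$. Since $\delta(U,U')=\delta(U,U+U')+\delta(U+U',U')$, we may also assume $U\subset U'$. Each term is now a difference of dimensions. Equality follows from $\dim(U+W)+\dim(U\cap W)=\dim U+\dim W$.
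\end{proof}

To \textbf{sort} a list of $t$ subspaces, make $t$ passes from left to right, replacing each adjacent pair $(U,W)$ by $(U+W,U\cap W)$. If every entry is $0$ or $V$, this is bubble sort, and it moves the copies of $V$ to the front. Sorting commutes with direct sums. By Lemma~\ref{lem:comparator}, \emph{sorting does not increase the sum of the entrywise distances between two lists}.

For an $m$-arrangement $\U$ and $s\subset[m]$, let $U_s^{(1)},\dots,U_s^{(|s|)}$ be the result of sorting $(U_i)_{i\in s}$. Define
\[\chi_s(\U):=\dim V+2\sum_{j=1}^{|s|}(-1)^j\dim U_s^{(j)}.\]

\begin{lemma}\label{lem:chi}
The invariant $\chi_s$ is a $2$-functional, and $\chi_s(\mathbf E_a)=(-1)^{|a\cap s|}$.
\end{lemma}

\begin{proof}
For $\mathbf E_a$, exactly the first $t=|a\cap s|$ sorted subspaces are nonzero, and $1+2\sum_{j=1}^t(-1)^j=(-1)^t$. The rest follows from the properties of sorting and from $|\dim U-\dim U'|\leq\delta(U,U')$.
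\end{proof}

\subsection{Fourier inversion}\label{sec:inversion}

For $I\in\IntD(P)$, let $c(I)$ be its first center in a fixed enumeration of $P$.

\begin{definition}
The \textbf{Fourier persistence diagram} of $M$ is given by
\[\fdgm_M(I):=2^{-m_c}\sum_{s\subset[m_c]}(-1)^{|a_c(I)\cap s|}\,\chi_s(\U_c(M)),\qquad\text{where }c=c(I).\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (i) holds because $\U_c$ and $\chi_s$ are additive.

(ii) It suffices to treat $M=k_J$. Let $c=c(I)$. If $c\notin J$, then $J\neq I$ and $\fdgm_M(I)=0$. If $c\in J$, then Lemma~\ref{lem:chi} and orthogonality of characters show that $\fdgm_M(I)$ is $1$ when $a_c(J)=a_c(I)$ and $0$ otherwise. Now apply Lemma~\ref{lem:type}.

(iii) Fix $c$ and put $h(s):=\chi_s(\U_c(M))-\chi_s(\U_c(N))$. By Corollary~\ref{cor:transfer},
\[|h(s)|\leq\big(1+2m_c(D+3)\big)\,d_1(M,N)\leq5(D+3)|P|^{D+1}d_1(M,N).\]
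By Lemma~\ref{lem:type}, the intervals with $c(I)=c$ have distinct types. So the numbers $\fdgm_M(I)-\fdgm_N(I)$ are Fourier coefficients of $h$ at distinct frequencies. Parseval's identity gives
\[\sum_{I:\,c(I)=c}|\fdgm_M(I)-\fdgm_N(I)|^2\leq2^{-m_c}\sum_sh(s)^2\leq\max_sh(s)^2.\]
Summing over $c\in P$ proves the claim.

(iv) We use the Goldreich--Levin algorithm \cite{GL,KuMa}. Given query access to a function $\{0,1\}^m\to[-1,1]$, it outputs, with probability at least $1-\beta$, a list containing every frequency whose Fourier coefficient has absolute value at least $\tau$. Its running time is polynomial in $m$, $1/\tau$ and $\log(1/\beta)$.

The function $s\mapsto\chi_s(\U_c(M))$ is bounded by $(2m_c+1)\dim M_c$. Each value is computed with $O(m_c^2)$ sums and intersections. So for each $c$ we can list all frequencies $a$ whose coefficient has absolute value at least $\eta$, and estimate the listed coefficients by sampling. For each listed $a$, let $I$ be the union of the paths $\Gamma$ for which $a$ prescribes $F_\Gamma=k$ and $G_\Gamma=0$. Output $I$ and its estimate if $I\in\IntD(P)$, $c(I)=c$ and $a_c(I)=a$.
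\end{proof}

The diagram depends on the chosen orderings. Averaging over them removes this dependence and preserves (i)--(iii). A linear correction also makes the diagram reproduce the rank invariant.

\begin{corollary}[Fundamental lemma]\label{cor:fundamental}
Let $P=[n]^d$. There is an additive invariant $M\mapsto x_M\in\R^{\IntD(P)}$ that equals the barcode on $\IntD(P)$-decomposable modules, is $(5(D+3)|P|^{D+2}+4^d|P|)$-stable in the Euclidean norm, and satisfies
\[\mathrm{rank}(M_p\to M_q)=\sum_{I\ni p,q}x_M(I)\qquad\text{for all $M$ and all }p\leq q.\]
\end{corollary}

\begin{proof}
Let $R$ send $x\in\R^{\IntD(P)}$ to the family $(\sum_{I\ni p,q}x(I))_{p\leq q}$. Let $\pi$ be the orthogonal projection onto $\ker R$. Let $y_M$ be the M\"obius inversion of the rank invariant over the segments $[p,q]$, which have radius at most $1$. Thus $Ry_M$ is the rank invariant. Each rank is $1$-stable, and this inversion is a product of $2d$ difference operators of norm at most $2$. So $y_M$ is $4^d|P|$-stable.

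Put $x_M:=\pi(\fdgm_M)+(1-\pi)(y_M)$. Then $Rx_M=Ry_M$, and the stability bound follows. If $M$ is $\IntD(P)$-decomposable, then $\fdgm_M-y_M\in\ker R$, so $x_M=\fdgm_M$.
\end{proof}

\section{Stability of barcodes}\label{sec:tv}

In this section we answer Question 2. We treat interval summands in Section~\ref{sec:tvint} and more general summands in Section~\ref{sec:local}.

\subsection{Interval summands}\label{sec:tvint}

\begin{theorem}\label{thm:tv}
Let $L=81(D+3)|P|^{2D+3}$. For every $f:\Int(P)\to[-1,1]$ supported on $\IntD(P)$, there is a real-valued additive $L$-stable invariant $\Phi$ of $P$-modules with $\Phi(k_I)=f(I)$ for all intervals $I$. Consequently, for all interval-decomposable $M$ and $N$,
\[\sum_{I\in\IntD(P)}|\mult_M(k_I)-\mult_N(k_I)|\leq L\,d_1(M,N).\]
\end{theorem}

We need to replace the characters in Lemma~\ref{lem:chi} by arbitrary functions. A \textbf{term} is an expression built from variables and the constants $0$ and $V$ using $+$ and $\cap$. When $V=k$, a term computes a Boolean function, with $k$ standing for $1$. Given two assignments of subspaces of $V$ to the variables, let $\Delta\tau$ denote the $\delta$-distance between the two values of a term $\tau$.

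\begin{lemma}\label{lem:razborov}
For every $g:\{0,1\}^m\to\{0,1\}$ there is a finitely supported random term $\tau_g$ in $X_1,\dots,X_m,Y_1,\dots,Y_m$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item On Boolean inputs with $Y_i=\neg X_i$ for all $i$, it always takes the value $g(X)$.
\item For any two assignments of subspaces, $\E\,\Delta\tau_g\leq2\sum_i(\Delta X_i+\Delta Y_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define random terms $\rho_h$ satisfying (i) for Boolean functions $h$ of the first $j$ variables. For $j=0$ use the constants. For $j\geq1$, let $h_0$ and $h_1$ be the restrictions of $h$ to $X_j=0$ and $X_j=1$. Using an independent fair coin, let $\rho_h$ be one of
\[(\rho_{h_1}\cap X_j)+(\rho_{h_0}\cap Y_j),\qquad(\rho_{h_0}+X_j)\cap(\rho_{h_1}+Y_j).\]
Let $e_j$ be the expectation of $\Delta\rho_h$ for a uniformly random $h$. Then $h_0$ and $h_1$ are uniform too, so $\rho_{h_0}$ and $\rho_{h_1}$ have a common distribution. Writing $\rho$ for a term with this distribution, Lemma~\ref{lem:comparator} gives
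\begin{align*}
e_j&\leq\tfrac12\,\E\big[\Delta(\rho\cap X_j)+\Delta(\rho+X_j)+\Delta(\rho\cap Y_j)+\Delta(\rho+Y_j)\big]\\
&\leq e_{j-1}+\tfrac12(\Delta X_j+\Delta Y_j).
\end{align*}
Since $e_0=0$, we get $e_m\leq\frac12\sum_i(\Delta X_i+\Delta Y_i)$.

Now fix $g$, take $h$ uniformly at random, and write $\oplus$ for addition modulo $2$. Put
\[\tau_g:=(\rho_h\cap\rho_{h\oplus g\oplus1})+(\rho_{h\oplus1}\cap\rho_{h\oplus g}).\]
This term satisfies (i). Each of the four subscripts is uniformly distributed, so $\E\,\Delta\tau_g\leq4e_m$.
\end{proof}

\begin{proposition}\label{prop:extension}
For every function $f$ from subsets of $[m]$ to $[-1,1]$, there is a $20m$-functional $\varphi_f$ with $\varphi_f(\mathbf E_a)=f(a)$ for all $a$.
\end{proposition}

\begin{proof}
Let $U^{(1)},\dots,U^{(m)}$ be the result of sorting all the $U_i$, and put $U^{(0)}=V$ and $U^{(m+1)}=0$. Let $Y_{i,1},\dots,Y_{i,m-1}$ be the result of sorting $(U_j)_{j\neq i}$, and put $Y_{i,0}=V$ and $Y_{i,m}=0$. In $\mathbf E_a$ with $|a|=t$, we have $Y_{i,t}=k$ exactly when $i\notin a$.

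For a Boolean function $g$, let $T_t$ be the value of $\tau_g$ at $X_i=U_i$ and $Y_i=Y_{i,t}$. Define
\[\psi_g(\U):=\sum_{t=0}^m\E\big[\dim(T_t\cap U^{(t)})-\dim(T_t\cap U^{(t+1)})\big].\]
This is additive. On $\mathbf E_a$ only $t=|a|$ contributes, so $\psi_g(\mathbf E_a)=g(a)$.

Take two arrangements in $V$ and let $e=\sum_i\Delta U_i$. By the properties of sorting, $\sum_t\Delta U^{(t)}\leq e$ and $\sum_{i,t}\Delta Y_{i,t}\leq(m-1)e$. Lemma~\ref{lem:razborov} then gives
\[\sum_t\E\,\Delta T_t\leq2\big((m+1)e+(m-1)e\big)=4me.\]
Hence $\psi_g$ changes by at most $8me+2e\leq10me$.

Finally, write $(f+1)/2=\sum_g\lambda_g\,g$ as a convex combination of Boolean functions, and put $\varphi_f:=2\sum_g\lambda_g\psi_g-\dim V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
For $c\in P$, put $f_c(a_c(I)):=f(I)$ for the intervals $I\in\IntD(P)$ with $c(I)=c$. Let $f_c$ vanish on all other types. Define $\Phi(M):=\sum_c\varphi_{f_c}(\U_c(M))$. By Lemma~\ref{lem:type}, $f_c$ is well defined and $\Phi(k_J)=f(J)$ for every interval $J$. By Corollary~\ref{cor:transfer}, $\Phi$ is stable with constant
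\[\sum_c\big(1+20m_c^2(D+3)\big)\leq L.\]
For the last assertion, let $f(I)$ be the sign of $\mult_M(k_I)-\mult_N(k_I)$ on $\IntD(P)$.
\end{proof}

\subsection{Non-interval summands}\label{sec:local}

A module is \textbf{absolutely indecomposable} if its endomorphism ring is local with residue field $k$.

\begin{definition}
A $P$-module $X$ is \textbf{$r$-local} if $\dim X_p\leq r$ for all $p$, and
\begin{enumerate}[label=(L\arabic*)]
\item every $P$-module $Y$ with $Y|_S\cong X|_S$ for all subposets $S$ of size at most $r$ is isomorphic to $X$;
\item every nonempty $S\subset P$ lies in a subposet $T$ such that $|T|\leq r|S|$ and $X|_T$ is absolutely indecomposable.
\end{enumerate}
Let $\Loc_r(P)$ be the set of isomorphism classes of $r$-local modules.
\end{definition}

\begin{example}
\begin{enumerate}[label=(\roman*)]
\item If $I\in\IntD(P)$, then $k_I$ is $(2D+2)$-local. For (L2), add to $S$ a center and paths from it to the points of $S\cap I$. For (L1), transport a basis vector of $Y$ from the center along such paths. Compatibility at $p\leq q$ is checked on the union of two paths.
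\item Suppose that $P$ has a greatest element. Let $X$ be absolutely indecomposable, with injective structure maps and pointwise dimension at most $t$. Then $X$ is $(t^2+2)$-local. Indeed, a morphism between modules with injective structure maps is a linear map of the top spaces that respects one subspace for each point. At most $t^2$ of these conditions imply all the others. Apply this to $\Hom(X,Y)$ for (L1), and to $\Hom(X,X)$ for (L2).
\end{enumerate}
\end{example}

\begin{theorem}\label{thm:local}
Let $k$ be finite and let $r\geq1$. There is a constant $C=C(k,r)$ such that the following hold for every finite poset $P$, with $L=C|P|^C$.
\begin{enumerate}[label=(\roman*)]
\item Every $f:\Loc_r(P)\to[-1,1]$ extends to a real-valued additive $L$-stable invariant $\Phi_f$ of all $P$-modules.
\item If $M$ and $N$ are direct sums of $r$-local modules, then
\[\sum_X|\mult_M(X)-\mult_N(X)|\leq L\,d_1(M,N).\]
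\item There is an additive invariant of all $P$-modules with values in $\R^{\Loc_r(P)}$ that is $L$-stable in the Euclidean norm and equals $\mult_M$ whenever $M$ is a direct sum of $r$-local modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Implied constants depend only on $k$ and $r$. We represent modules by matrices. Call $(T,Z)$ a \emph{small pair} if $T\subset P$, $|T|\leq2r^3$, and $Z$ is an absolutely indecomposable $T$-module of pointwise dimension at most $r$. There are $O(|P|^{2r^3})$ small pairs, and only $O(1)$ up to isomorphism of posets.

For a small pair, let $\rad(Z,-)\subset\Hom(Z,-)$ be the subfunctor of maps that are not split monomorphisms. The dimension of the quotient is the multiplicity of $Z$ as a summand. Moreover, $\rad(Z,-)$ is the image of $\Hom(W,-)$ under composition with a left almost split morphism $Z\to W$ \cite[Chapter V]{ARS}.

\emph{Step 1: arrangements.} Put $w(X):=\max_p\dim X_p$. For each $X\in\Loc_r(P)$, use (L2) to choose a small pair $(T,X|_T)$ such that $|T|\leq r$ and $T$ contains a point of dimension $w(X)$. We call it the \emph{anchor} of $X$. For an anchor $(T,Z)$, let
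\[V(M):=\Hom(Z,M|_T)/\rad(Z,M|_T).\]
For each small pair $(T',Z')$ with $T'\supset T$ and $Z'|_T=Z$, take the images of $\Hom(Z',M|_{T'})$ and of $\rad(Z',M|_{T'})$ in $V(M)$. Together these form an arrangement $\U(M)$ with $O(|P|^{2r^3})$ subspaces, which is additive and functorial in $M$.

The two images differ if and only if $Z'$ is a summand of $M|_{T'}$. One direction is clear. For the other, let $h:Z'\to M|_{T'}$ have a retraction $g$, and let $h'\in\rad(Z',M|_{T'})$. Then $g(h-h')=1-gh'$ is invertible. So $(h-h')|_T$ is a split monomorphism, and $h$ and $h'$ have different images in $V(M)$.

Each functor $\Hom(Z,-)$, $\Hom(Z',-)$ or $\Hom(W,-)$ involved is the solution space of a system of size $O(1)$. Let $\alpha:M\to N$. By Lemma~\ref{lem:system} and the snake lemma, the induced map $V(M)\to V(N)$ has kernel and cokernel of dimension $O(\|\alpha\|)$. The induced map on each subspace also has cokernel of dimension $O(\|\alpha\|)$. By Lemma~\ref{lem:ambient}, for each functional $\varphi$ from Proposition~\ref{prop:extension}, the invariant $\varphi(\U(M))$ is stable with a constant polynomial in $|P|$.

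\emph{Step 2: separation.} Let $X$ have anchor $(T,Z)$, so that $\U(X)$ is one-dimensional. Let $Y\not\cong X$ be $r$-local with $w(Y)\leq w(X)$. Then $Z$ occurs at most once in $Y|_T$, so $\dim V(Y)\leq1$. We claim that $\U(Y)\not\cong\U(X)$.

By (L1), choose $S$ with $|S|\leq r$ and $X|_S\not\cong Y|_S$. By (L2) for $Y$, choose $T_1\supset S\cup T$ with $|T_1|\leq2r^2$ and $Y|_{T_1}$ indecomposable. By (L2) for $X$, choose a small pair $(T',X|_{T'})$ with $T'\supset T_1$. If $X|_{T'}$ were a summand of $Y|_{T'}$, then the nonzero module $X|_{T_1}$ would be isomorphic to $Y|_{T_1}$, contrary to the choice of $S$. So the two subspaces attached to this pair differ in $\U(X)$ and agree in $\U(Y)$. This proves the claim.

\emph{Step 3: interpolation.} Suppose first that $f$ is supported on modules with $w(X)=j$. For each anchor of such a module, apply Proposition~\ref{prop:extension} to the following function on types. It sends the type of $\U(X)$ to $f(X)$ for each $X$ with that anchor, and it vanishes elsewhere. Sum the resulting invariants over these anchors. By Step 2, the sum agrees with $f$ on all $r$-local $Y$ with $w(Y)\leq j$. By Step 1, its stability constant is polynomial in $|P|$. Since $d_1(Y,0)\leq r|P|$, its values on the remaining $r$-local modules are polynomially bounded as well.

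For general $f$, carry this out for $j=1,\dots,r$ in turn. At each stage, apply it to the suitably rescaled error left on the modules with $w(X)=j$. There are only $r$ stages, so all bounds remain polynomial. This proves (i).

Item (ii) follows from (i) as in Theorem~\ref{thm:tv}. For (iii), send $M$ to the function $X\mapsto\E_f[f(X)\Phi_f(M)]$, where $f$ is uniform in the finite set $\{\pm1\}^{\Loc_r(P)}$. The functions $f\mapsto f(X)$ are orthonormal. This gives the required values, and Bessel's inequality gives stability.
\end{proof}

\section{Optimality}\label{sec:lower}

In this section we answer Question 3. Fix $d\geq2$; implied constants may depend on $d$. We allow invariants with values in any space $L^1(\mu)$. This covers Hilbert spaces, which embed linearly and isometrically in such spaces by means of Gaussian variables.

\begin{theorem}[Limits of additive invariants]\label{thm:lower}
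Let $P=[n]^d$ with $n$ sufficiently large. Consider either of the cases
\begin{enumerate}[label=(\alph*)]
\item $\mathcal I=\IntD(P)$ with $D\leq n/6$, and $K=\big\lfloor\frac12\lfloor n/(3D)\rfloor^D\big\rfloor$;
\item $\mathcal I=\Int(P)$, and a suitable $K=2^{\Omega(n^{d-1})}$.
\end{enumerate}
There are pairs of $\mathcal I$-decomposable modules $M_t\not\cong N_t$, $t\in[K]$, with two bars each, such that every additive $L$-stable invariant $\Phi$ with values in $L^1(\mu)$ satisfies
\[\frac1K\sum_{t=1}^K\|\Phi(M_t)-\Phi(N_t)\|\leq\frac{6L}{\sqrt K}.\]
If $\Phi$ instead takes values in $\R^b$ with the maximum norm, the bound is $4bL/K$.
\end{theorem}

Let $\kappa(\mathcal I)$ be the infimum of all $L$ for which some additive $L$-stable invariant, with values in a Hilbert space, puts non-isomorphic $\mathcal I$-decomposable modules at distance at least $1$. Theorem~\ref{thm:main} and Example~\ref{ex:gri} bound $\kappa$ from above, and Theorem~\ref{thm:lower} bounds it from below:

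\begin{corollary}\label{cor:sharp}
For large $n$ and $1\leq D\leq\sqrt n$,
\[\kappa\big(\IntD([n]^d)\big)=n^{\Theta(D)}\qquad\text{and}\qquad\kappa\big(\Int([n]^d)\big)=2^{\Theta(n^{d-1})}.\]
\end{corollary}

The proof of Theorem~\ref{thm:lower} rests on the following lemma. Call a family of intervals containing $c$ \textbf{ordered at $c$} if, for any two members $A,A'$, some morphism $k_A\to k_{A'}$ or $k_{A'}\to k_A$ is the identity at $c$.

\begin{lemma}[Recombination]\label{lem:recombine}
Let $\mathcal A$ and $\mathcal B$ be families of $2K$ intervals, each ordered at $c$. Suppose that for all $A\in\mathcal A$ and $B\in\mathcal B$, we have $A\cap B=\{c\}$, and $A\cup B$ is an interval in which $A$ and $B$ are upsets. Then the families can be enumerated so that the modules
\[M_t:=k_{A_{2t-1}\cup B_{2t-1}}\oplus k_{A_{2t}\cup B_{2t}},\qquad N_t:=k_{A_{2t-1}\cup B_{2t}}\oplus k_{A_{2t}\cup B_{2t-1}}\]
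satisfy $M_t\not\cong N_t$ and
\begin{equation}\label{eq:recombine}
d_1\Big(\bigoplus_{t\in S}M_t,\ \bigoplus_{t\in S}N_t\Big)\leq2\qquad\text{for every }S\subset[K].
\end{equation}
\end{lemma}

\begin{proof}
The existence of a morphism that is the identity at $c$ is a total preorder on each family. So we can enumerate the families so that there are such morphisms $k_{A_j}\to k_{A_i}$ and $k_{B_i}\to k_{B_j}$ whenever $i<j$. The intervals $A_i\cup B_j$ are distinct, so $M_t\not\cong N_t$. Passing to subfamilies, we may assume $S=[K]$.

Let $\mathbf A=\bigoplus_ik_{A_i}$ and $\mathbf B=\bigoplus_ik_{B_i}$. Every invertible upper triangular matrix is the value at $c$ of an automorphism of $\mathbf A$. The same holds for lower triangular matrices and $\mathbf B$. The point $c$ is maximal in every $A_i$ and $B_i$, so each subspace of $\mathbf A_c\oplus\mathbf B_c$ is a submodule of $\mathbf A\oplus\mathbf B$. For a $2K\times2K$ matrix $g$, define
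\[M(g):=(\mathbf A\oplus\mathbf B)/\{(v,-gv):v\in\mathbf A_c\}.\]
Then $M(lu)\cong M(1)$ for all invertible lower triangular $l$ and upper triangular $u$. Let $\Pi$ be the permutation matrix exchanging $2t-1$ and $2t$ for every $t$. The exact sequences $0\to k_{\{c\}}\to k_A\oplus k_B\to k_{A\cup B}\to0$ give
\[M(1)\cong\bigoplus_tM_t,\qquad M(\Pi)\cong\bigoplus_tN_t.\]

Let $o=(1,0,1,0,\dots,1,0)^{\mathsf T}$ and $g=\Pi+oo^{\mathsf T}$. All leading principal minors of $g$ equal $\pm1$. For even size, this follows from the matrix determinant lemma, because $o^{\mathsf T}\Pi^{-1}o=0$ for the truncated $o$ and $\Pi$. For odd size, the last row is the truncation of $o^{\mathsf T}$. Subtracting it from the other odd rows leaves a block triangular matrix whose diagonal blocks are a permutation matrix and $(1)$. Hence $g$ has a factorization $g=lu$, and $M(g)\cong M(1)$.

Since $g-\Pi$ has rank one, the subspaces defining $M(g)$ and $M(\Pi)$ have codimension one in their sum. So both modules map onto a common quotient with cost $1$.
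\end{proof}

To check that a family is ordered at $c$, we use one observation. If an interval $C\ni c$ is a downset of $A$ and an upset of $A'$, then the composite $k_A\twoheadrightarrow k_C\hookrightarrow k_{A'}$ is the identity at $c$.

A \textbf{staircase} is the set of points of a planar lattice path whose unit steps go left or up. Two of its points are comparable only if they lie on the same straight run. In particular, a staircase is an interval.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose we have families as in Lemma~\ref{lem:recombine}, with all unions $A\cup B$ in $\mathcal I$. Put $x_t=\Phi(M_t)-\Phi(N_t)$. By Equation~\eqref{eq:recombine}, $\|\sum_t\pm x_t\|\leq4L$ for every choice of signs. For real numbers $a_t$ and random signs, Khintchine's inequality gives
\[\E\Big|\sum_t\pm a_t\Big|\geq\Big(\frac12\sum_ta_t^2\Big)^{1/2}\geq\frac1{\sqrt{2K}}\sum_t|a_t|.\]
Integrating, we get $\sum_t\|x_t\|\leq4L\sqrt{2K}$, which proves the first bound. In $\R^b$, each coordinate $j$ satisfies $\sum_t|x_t(j)|\leq4L$, which proves the second. It remains to construct the families.

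\emph{Case (a).} We work in a coordinate plane $[n]^2$, with $c=(\lceil n/2\rceil,\lceil n/2\rceil)$. Let $\mathcal A$ consist of the staircases from $c$ with $D$ runs, directed left, up, left, and so on, each of length between $1$ and $\lfloor n/(3D)\rfloor$. Let $\mathcal B$ consist of their reflections in the diagonal. Each $A\cup B$ is a staircase of radius at most $D$, and $c$ is a maximal corner of it. So $A$ and $B$ are upsets in it.

Let $A\neq A'$ in $\mathcal A$, and let $C$ be their longest common initial segment. After $C$, they take different options from the list: go up, stop, go left. Say that $A$ takes the earlier option. Then $A$ goes up or stops, so $C$ is a downset of $A$. Also $A'$ stops or goes left, so $C$ is an upset of $A'$. Hence $\mathcal A$ is ordered at $c$, and by symmetry so is $\mathcal B$. Keep $2K$ members of each.

\emph{Case (b).} Let $\ell=\lfloor(n-1)/(7(d-1))\rfloor$. Take a Hamiltonian path in the grid graph $\{0,\dots,\ell\}^{d-1}$ and dilate it by $7$. This gives a lattice path $u_0,u_1,\dots$ in $\Z^{d-1}$ made of $\Omega(n^{d-1})$ straight \emph{blocks} of seven steps. Two of its vertices at $\ell^1$-distance at most $2$ are at most two steps apart along the path.

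The \emph{level} of a point of $\Z^d$ is the sum of its coordinates. Let $z_i$ be the point of level $0$ that projects to $u_i$ when the last coordinate is dropped. Between $z_{i-1}$ and $z_i$, insert their meet, which has level $-1$. At the fourth step of each block, we may insert either the meet or the join, which has level $1$. Call the point inserted there the \emph{switch} of the block. Each choice of switches gives a connected set $I$. All these sets lie in one translate of $[n]^d$.

Each inserted point projects to an endpoint of its step. The points of a block form a staircase in a coordinate plane, with a corner at the switch. The $\ell^1$-distance between comparable points of $I$ is the difference of their levels, so their projections are at most two steps apart. Numbering the vertices of a block $0,\dots,7$, we deduce two facts.
\begin{enumerate}[label=(\arabic*)]
\item $I$ is convex. Only comparable pairs with levels $-1$ and $1$ need checking. The upper point is a switch and projects to vertex $3$ or $4$ of its block. So the lower point projects to one of the vertices $1,\dots,6$, and both lie in the same staircase.
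\item No point before a switch is comparable with a point after it. Such points would project to vertices among $2,\dots,5$ of the block of that switch. They would then lie in its staircase, on different sides of a corner.
\end{enumerate}

Fix the switch of a central block to be the join, and call it $c$. As the other switches vary, let $\mathcal A$ consist of the sets formed by $c$ and the points before it. Let $\mathcal B$ consist of those formed by $c$ and the points after it. Both families have $2^{\Omega(n^{d-1})}$ members. By (1) and (2), the unions $A\cup B$ satisfy the hypothesis of Lemma~\ref{lem:recombine}.

For $A\neq A'$ in $\mathcal A$, consider the switch nearest to $c$ along the path at which they differ. Say that $A$ has the join and $A'$ has the meet. Let $C$ be their common set of points after this switch. The join is maximal in $A$ and the meet is minimal in $A'$. So by (2), $C$ is a downset of $A$ and an upset of $A'$. Hence $\mathcal A$ is ordered at $c$, and likewise $\mathcal B$. Keep the same even number $2K=2^{\Omega(n^{d-1})}$ of members of each.
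\end{proof}

\begin{remark}
The two direct sums in Equation~\eqref{eq:recombine} have no bar in common. So the constant in Theorem~\ref{thm:tv} must be at least $2K$, and its exponent must grow linearly with $D$.
\end{remark}

\begin{remark}[Diagrams in arbitrary metric spaces]\label{rem:ground}
Let $\Phi$ be an additive invariant whose values are finitely supported signed measures on any pointed metric space. Suppose that $\Phi$ is $L$-stable in the $1$-Wasserstein (Kantorovich--Rubinstein) norm, and that each $\Phi(M_t)$ and $\Phi(N_t)$ has at most $b$ atoms. On a metric space with $2Kb+1$ points, this norm embeds linearly in $\ell^1$ with distortion $O(\log(2Kb))$ \cite{Charikar,FRT}. The proof above therefore gives the bound $O(L\log(2Kb)/\sqrt K)$.

In case (b), this bound is exponentially small relative to $L$ unless $b$ is doubly exponential. In particular, no choice of metric on intervals gives the GPD both a polynomial stability constant and an inverse-polynomial separation of barcodes.
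\end{remark}

\section{Modules over \texorpdfstring{$\R^d$}{R\^{}d}}\label{sec:cont}

In this section, $d\geq2$ and a \emph{module} is a finitely presentable $\R^d$-module that vanishes outside $[0,1)^d$. We define $d_1$ as in Definition~\ref{def:d1}, with the sum replaced by the Lebesgue integral. Suppose that $M$ and $N$ are the homology modules, truncated to $[0,1)^d$, of filtrations given by grade functions $f,g$ with values in $[0,1)^d$. Then the argument of Remark~\ref{rem:filtration} bounds $d_1(M,N)$ by the sum of $\|f(\sigma)-g(\sigma)\|_1$ over all simplices $\sigma$.

We write $\dI$ for the interleaving distance. An interval $I\subset\R^d$ has \textbf{$h$ hubs} if there are $c_1,\dots,c_h\in I$ such that each point of $I$ is comparable with one of them.

\begin{theorem}[Inverse stability]\label{thm:cont}
The following hold for additive $1$-stable invariants $\Phi$ of modules with values in spaces $L^1(\mu)$. The positive constants $c,C$ depend only on $d$, and in (i) also on $h$.
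\begin{enumerate}[label=(\roman*)]
\item For each $h$ there is such a $\Phi$ with
\[\|\Phi(M)-\Phi(N)\|\geq c\,\dI(M,N)^{\gamma},\qquad\gamma=1+d(6h+3),\]
for all interval-decomposable $M,N$ whose bars have $h$ hubs. No such $\Phi$ exists for an exponent $\gamma<\lfloor h/2\rfloor/2$.
\item There is such a $\Phi$ with $\|\Phi(M)-\Phi(N)\|\geq\exp(-C\epsilon^{1-d})$ for all interval-decomposable $M,N$ with $\dI(M,N)\geq\epsilon>0$.
\item For every such $\Phi$ and every small $\epsilon>0$, there are modules $M,N$ with two bars each such that $\dI(M,N)\geq\epsilon$ and $\|\Phi(M)-\Phi(N)\|\leq\exp(-c\,\epsilon^{1-d})$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $j\geq1$ and $t\in[0,2^{-j})^d$, consider the grid
\[G=G_{j,t}:=(t+2^{-j}\Z^d)\cap[0,1)^d\cong[2^j]^d.\]
We use three observations.
\begin{enumerate}[label=(\arabic*)]
\item For a morphism $\alpha$, the average over $t$ of the cost of $\alpha|_G$ is $2^{jd}\|\alpha\|$.
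\item If $M|_G\cong N|_G$, then $\dI(M,N)\leq2^{-j}$. An interleaving is obtained by rounding each point up to $t+2^{-j}\Z^d$ and applying the isomorphism there.
\item If $I$ has $h$ hubs, then each component of $I\cap G$ has radius at most $6h$. Indeed, $I\cap G$ is covered by the $2h$ sets of its points below or above a hub. By convexity, each nonempty one has a greatest or least element, obtained by rounding the hub. A shortest path meets each of these sets in at most three points.
\end{enumerate}

Let $D=6h$, let $L_j=5(D+3)2^{jd(D+2)}$, and let $w_j=2^{-j(d+1)}/L_j$. Define
\[\Phi(M)(j,t):=w_j\,\fdgm_{M|_{G_{j,t}}}.\]
For each $j$ this is a step function of $t$. We use the norm $\sum_j\E_t\|\cdot\|_2$, which embeds isometrically in an $L^1$ space. By (1) and Theorem~\ref{thm:main}(iii), $\Phi$ is $1$-stable.

Let $M,N$ be as in (i), with $\dI(M,N)>0$. Choose $j$ with $2^{-j}<\dI(M,N)\leq2^{1-j}$. By (2) and (3), for every $t$ the restrictions of $M$ and $N$ to $G_{j,t}$ are non-isomorphic and $\IntD$-decomposable. By Theorem~\ref{thm:main}(ii), their diagrams are at distance at least $1$. So $\|\Phi(M)-\Phi(N)\|\geq w_j$, which proves the first part of (i). Using the GRI in place of $\fdgm$, with $L_j$ taken from Example~\ref{ex:gri}, proves (ii).

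For the remaining claims, extend each $[n]^d$-module to a module that is constant on half-open cubes of side $1/n$. This preserves direct sums and interval modules, and does not increase $d_1$. Non-isomorphic $[n]^d$-modules become modules at interleaving distance at least $1/(2n)$, because a smaller interleaving restricts to an isomorphism on the centers of the cubes. Theorem~\ref{thm:lower}(b), with $n=\lfloor1/(2\epsilon)\rfloor$, now gives (iii).

Finally, let $h\geq2$ and $D=\lfloor h/2\rfloor$. The extended bars of Theorem~\ref{thm:lower}(a) have $2D$ hubs, one for each run. So an inequality as in (i) forces $c(2n)^{-\gamma}=O_D(n^{-D/2})$, and hence $\gamma\geq D/2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

For bars of bounded radius, the instability of the GPD is caused by M\"obius inversion and can be removed. For long thin bars, no additive invariant with values in an $L^1$ space avoids it, and the GRI is optimal up to a constant in the exponent. Several problems remain open.

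\begin{itemize}
\item Theorem~\ref{thm:main} gives stability in the Euclidean norm for all modules. Theorem~\ref{thm:tv} gives stability in total variation only between interval-decomposable modules. Is there an additive extension of the barcode, for bars of bounded radius, that is polynomially stable in total variation on all modules?
\item The Fourier persistence diagram takes signed rational values. Can nonnegative values be achieved with a comparable stability constant?
\item What are the exact exponents in Corollary~\ref{cor:sharp}, and how must the exponent in Theorem~\ref{thm:local} depend on $r$?
\item Each value $\chi_s(\U_c(M))$ is a stable integer feature that is computed by elementary linear algebra. It would be useful to test random samples of these features on data.
\end{itemize}

\end{document}
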